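\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,mdframed,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mdexample}[theorem]{Example}
\definecolor{ivory}{rgb}{1.0,1.0,0.94}
\newenvironment{example}
  {\begin{mdframed}[backgroundcolor=ivory]\begin{mdexample}[Independent particles]}
  {\end{mdexample}\end{mdframed}}
\numberwithin{equation}{section}
\newcommand{\iparagraph}[1]{\paragraph{\emph{#1}}}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}
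\newcommand{\Fs}{F^{\mathrm{sym}}}
\newcommand{\Fa}{F^{\mathrm{asym}}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\Doms}{\Dom_{\mathrm{symdiss}}}

\title{Cost decompositions beyond detailed balance:\\ a proof from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patterson, Renger and Sharma showed that a density-flux cost function with a quasipotential splits, in three ways, into a tilted cost, a non-negative generalised Fisher information and a power. We derive their theorem, under the same hypotheses, from a single lower bound on the cost of a flux and the same bound for the opposite flux. The proof needs no auxiliary lemmas, and the only outside result it uses is the Fenchel--Moreau theorem. It also yields a two-parameter family of decompositions, whose range of parameters we show to be optimal.
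\end{abstract}

\section{Introduction}

The large-deviation cost of a particle system contains more information than the macroscopic equation that minimises it. Under detailed balance it identifies that equation as a gradient flow, and supplies both the energy and the dissipation~\cite{MPR14}. Without detailed balance, Macroscopic Fluctuation Theory~\cite{BDGJL15} separates the driving force into a symmetric part, which derives from a quasipotential, and an antisymmetric remainder.

For non-quadratic costs this separation was studied through generalised orthogonality~\cite{KJZ18,RZ21} and through inequalities that relate free energy, Fisher information and cost~\cite{HPST20}. Patterson, Renger and Sharma unified the two approaches in an abstract decomposition theorem~\cite[Thm.~2.29]{PRS24}. Their proof examines the zero level set of the Hamiltonian, one force at a time. This suggests the following question.
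\begin{center}
\emph{Can all three decompositions be read off from one property of the cost?}
\end{center}
We show that they can. After a flux has been fixed, the property is an inequality between three numbers.

\subsection{Summary of results}

\iparagraph{Abstract results.}
Let $\cL(\rho,j)$ be the cost of a flux $j$ at a state $\rho$, and let $F=\Fs+\Fa$ be the driving force. The theorem of~\cite{PRS24}, restated as Theorem~\ref{th:main} below, says that for $G=F,\Fs,\Fa$ and $\lambda\in[0,1]$,
\begin{equation*}
  \cL(\rho,j)=\cL_{F-2\lambda G}(\rho,j)+\cR^\lambda_G(\rho)-2\lambda\langle G(\rho),j\rangle
  \qquad\text{with }\cR^\lambda_G(\rho)\geq0.
\end{equation*}
The cases $G=F$ and $G=\Fa$ carry a symmetry assumption.

To explain our proof, fix $\rho$, write $s$ and $a$ for the powers of $\Fs$ and $\Fa$ along $j$, and put $E(j)=\cL(\rho,j)+s+a$. Non-negativity of the cost gives $E(j)\geq a+s$, and the quasipotential equation gives $E(j)\geq a-s$. Hence $E(j)\geq a+|s|$. The symmetry assumption makes $E$ even, so reversing the flux improves this to
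\begin{equation}\label{eq:intro}
  E(j)\geq |a|+|s|.
\end{equation}
Each Fisher information is an infimum of $E$ minus a combination of $s$ and $a$ with coefficients in $[-1,1]$, which explains its sign.

\iparagraph{Scope.}
We keep the generality of~\cite{PRS24}. Fluxes lie in an arbitrary Banach space, the cost may be infinite, and no symmetry is assumed for $G=\Fs$. As there, all statements are local in time.

\iparagraph{Examples.}
Independent Markov particles illustrate the definitions. A cost of linear growth shows that~\eqref{eq:intro} is sharp, and a cost with an affine piece shows that a tilted cost can have many zeros.

\subsection{Related work}

\subsubsection{The original proof}

The only earlier proof that we know in this generality is the one in~\cite{PRS24}. It combines three auxiliary results. Lemma~2.15 computes the tilted cost by convex duality. Lemma~2.23 shows, separately for each of the three forces, that the Hamiltonian $\cH$ vanishes at $-2G$; it applies the symmetry once at $-F$ and once at the driving force of the reversed cost. Proposition~2.18 then passes from $\lambda=1$ to $\lambda\in[0,1]$ by convexity of $\cH$.

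We retain the change of variables behind the first result, which is~\eqref{eq:shift} below. The other two are replaced by the bound $E(j)\geq a+|s|$. We locate no zeros of $\cH$ beyond those in the hypotheses, use the symmetry once, and interpolate with nothing more than $|1-2\lambda|\leq1$. Reversed forces and dissipation potentials do not appear, and the case $G=F$ becomes an instance of the case $G=\Fa$. The original argument is itself short once its lemmas are written out, and the two arguments are related by Legendre duality. The simplification lies in having fewer objects, cases and intermediate statements.

\subsubsection{The time-symmetric part of the cost}

When $E$ is even it is the time-symmetric, or frenetic, part of the cost. The splitting of a cost into even and odd parts is well established~\cite{MN08,MPR14,KLMP18}. The idea that non-negativity of the cost lets the even part bound the entropy production is found in Maes~\cite{Mae17}. It is also standard to read the quasipotential equation as an inequality for fluxes; Maes and Neto\v{c}n\'y~\cite[Sec.~II\,C]{MN26} do so to prove monotonicity of the quasipotential along the zero-cost flow. Our contribution is to combine these two observations at an arbitrary flux, and to note that this proves the whole theorem.

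\subsubsection{Orthogonality and entropy production}

For $\lambda=\frac12$ the decompositions can also be obtained from generalised orthogonality~\cite{KJZ18,RZ21,PRS24,RS22}. Related splittings of the entropy production, based on level sets of the dual dissipation potential, appear in~\cite{KLKS22,DZ23}. The three powers correspond to the total, non-adiabatic and adiabatic entropy productions of stochastic thermodynamics~\cite{EV10}. None of these results is used below.

\subsection{Notation and outline of the article}

We follow the notation of~\cite{PRS24}: $d$ is a Gateaux derivative, $\mathsf T$ marks an adjoint, and $\langle\cdot,\cdot\rangle$ pairs forces with fluxes. Section~\ref{sec:abstract} gives the definitions and the proof, which is contained in Section~\ref{sec:proof}. Section~\ref{sec:examples} treats two further examples, and Section~\ref{sec:discussion} reviews the role of the hypotheses.

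\section{Abstract theory}\label{sec:abstract}

All definitions in this section are those of~\cite{PRS24}.

\subsection{Abstract framework}

A \emph{state-flux triple} $(\cZ,\cW,\phi)$ consists of two differentiable Banach manifolds and a differentiable surjection $\phi:\cW\to\cZ$. The tangent space of $\cW$ at $w$ and the bounded differential of $\phi$ at $w$ are assumed to be determined by $\rho=\phi[w]$, and we write $d\phi_\rho:T_\rho\cW\to T_\rho\cZ$. The dual of the Banach space $T_\rho\cW$ is denoted by $T^*_\rho\cW$.

\begin{definition}
An \emph{L-function on $\cZ$} assigns to each $\rho\in\cZ$ a convex, lower semicontinuous function $\cL(\rho,\cdot):T_\rho\cW\to[0,\infty]$ that vanishes at exactly one flux $j^0(\rho)$. Its \emph{Hamiltonian} is
\begin{equation}\label{eq:H}
  \cH(\rho,\zeta):=\sup_{j\in T_\rho\cW}\big[\langle\zeta,j\rangle-\cL(\rho,j)\big],
  \qquad \zeta\in T_\rho^*\cW.
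\end{equation}
A \emph{quasipotential} is a function $\cV:\cZ\to\RR\cup\{\infty\}$ with $\inf\cV=0$ that satisfies
\begin{equation}\label{eq:HJ}
  \cH\big(\rho,d\phi_\rho\tp d\cV(\rho)\big)=0
\end{equation}
wherever it is Gateaux differentiable.
\end{definition}

The Fenchel--Moreau theorem~\cite[Thm.~1.11]{Bre11} states that a convex, lower semicontinuous function $f:X\to\RR\cup\{\infty\}$ on a normed space, with $f\not\equiv\infty$ and convex dual $f^*$, satisfies $f(x)=\sup_{\zeta\in X^*}[\langle\zeta,x\rangle-f^*(\zeta)]$. Applying it to $\cL(\rho,\cdot)$ and translating $\zeta$ gives, for every $\eta\in T^*_\rho\cW$,
\begin{equation}\label{eq:shift}
  \sup_{\zeta\in T^*_\rho\cW}\big[\langle\zeta,j\rangle-\cH(\rho,\zeta-\eta)\big]
  =\cL(\rho,j)+\langle\eta,j\rangle.
\end{equation}

\subsection{Forces, tilted costs and Fisher information}

\begin{definition}
Let $\cL$ be an L-function with quasipotential $\cV$. The \emph{driving}, \emph{symmetric} and \emph{antisymmetric forces} are
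\begin{equation*}
  F(\rho):=-d_j\cL(\rho,0),\qquad
  \Fs(\rho):=-\tfrac12 d\phi_\rho\tp d\cV(\rho),\qquad
  \Fa(\rho):=F(\rho)-\Fs(\rho).
\end{equation*}
The domains $\Dom(F)$ and $\Dom(\Fs)$ consist of the states at which the respective derivative exists, and $\Dom(\Fa)$ is their intersection. For $G=F,\Fa$, the set $\Doms(G)$ consists of those $\rho\in\Dom(G)$ for which
\begin{equation}\label{eq:sym}
  \cH\big(\rho,\zeta-F(\rho)\big)=\cH\big(\rho,-\zeta-F(\rho)\big)
  \qquad\text{for all }\zeta\in T^*_\rho\cW.
\end{equation}
\end{definition}

\begin{definition}
Let $\rho\in\Dom(F)$, $G(\rho)\in T^*_\rho\cW$ and $\lambda\in[0,1]$. The \emph{generalised Fisher information} is
\begin{equation*}
  \cR^\lambda_G(\rho):=-\cH\big(\rho,-2\lambda G(\rho)\big).
\end{equation*}
Provided that $\cH(\rho,G(\rho)-F(\rho))$ is finite, the \emph{tilted cost} is $\cL_G(\rho,j):=\sup_\zeta[\langle\zeta,j\rangle-\cH_G(\rho,\zeta)]$, where
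\begin{equation*}
  \cH_G(\rho,\zeta):=\cH\big(\rho,\zeta+G(\rho)-F(\rho)\big)-\cH\big(\rho,G(\rho)-F(\rho)\big).
\end{equation*}
\end{definition}

The finiteness proviso adds no hypothesis to the theorem, since the proof verifies it for every tilt that occurs.

\begin{example}\label{ex:particles}
Let particles jump independently on a finite ordered set, with rates $Q_{xy}>0$ for $x\neq y$ and invariant measure $\pi$. Net fluxes are indexed by pairs $x<y$, and $(d\phi_\rho\tp\xi)_{xy}=\xi_y-\xi_x$. At a strictly positive probability vector $\rho$, put $u_x=\rho_x/\pi_x$ and $c_{xy}=\pi_xQ_{xy}$. Then
\begin{equation*}
  \cH(\rho,\zeta)=\sum_{x<y}\big[u_xc_{xy}(e^{\zeta_{xy}}-1)+u_yc_{yx}(e^{-\zeta_{xy}}-1)\big].
\end{equation*}
With $\cV(\rho)=\sum_x\rho_x\log u_x$, the forces are $\Fs_{xy}=\frac12\log(u_x/u_y)$ and $\Fa_{xy}=\frac12\log(c_{xy}/c_{yx})$; see~\cite{KJZ18,PRS24}. Equation~\eqref{eq:HJ} reads $\sum_{x\neq y}c_{xy}(u_y-u_x)=0$, which holds because $\pi$ is invariant. Condition~\eqref{eq:sym} holds because $\cH(\rho,\zeta-F)$ depends on $\zeta$ only through the numbers $\cosh\zeta_{xy}$.
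\end{example}

\subsection{Decomposing the cost}\label{sec:proof}

\begin{theorem}[{Patterson, Renger and Sharma~\cite[Thm.~2.29]{PRS24}}]\label{th:main}
Let $\cL$ be an L-function on $\cZ$ with quasipotential $\cV$, and let $\rho\in\cZ$, $j\in T_\rho\cW$ and $\lambda\in[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho\in\Doms(F)$, then
\begin{equation*}
  \cL(\rho,j)=\cL_{(1-2\lambda)F}(\rho,j)+\cR^\lambda_F(\rho)-2\lambda\langle F(\rho),j\rangle
  \quad\text{and}\quad \cR^\lambda_F(\rho)\geq0.
\end{equation*}
\item If $\rho\in\Dom(\Fa)$, then
\begin{equation*}
  \cL(\rho,j)=\cL_{F-2\lambda\Fs}(\rho,j)+\cR^\lambda_{\Fs}(\rho)-2\lambda\langle\Fs(\rho),j\rangle
  \quad\text{and}\quad \cR^\lambda_{\Fs}(\rho)\geq0.
\end{equation*}
\item If $\rho\in\Doms(\Fa)$, then
\begin{equation*}
  \cL(\rho,j)=\cL_{F-2\lambda\Fa}(\rho,j)+\cR^\lambda_{\Fa}(\rho)-2\lambda\langle\Fa(\rho),j\rangle
  \quad\text{and}\quad \cR^\lambda_{\Fa}(\rho)\geq0.
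\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
The zero function is a quasipotential, because $\cH(\rho,0)=-\inf\cL(\rho,\cdot)=0$. For this choice $\Fa=F$, with the same domain, so (i) is a case of (iii).

Fix $\rho\in\Dom(\Fa)$ and drop it from the notation. For any flux $j$ put
\begin{equation*}
  s:=\langle\Fs,j\rangle,\qquad a:=\langle\Fa,j\rangle,\qquad E(j):=\cL(j)+s+a\in\RR\cup\{\infty\}.
\end{equation*}
We have $\cL(j)\geq0$, and $\cL(j)+2s\geq-\cH(-2\Fs)=0$ by~\eqref{eq:H} and~\eqref{eq:HJ}. Together these say
\begin{equation}\label{eq:one}
  E(j)\geq a+|s|.
\end{equation}
In case (iii), $E$ is even: by~\eqref{eq:shift} with $\eta=F$ it is the convex dual of the even function $\cH(\cdot-F)$. Replacing $j$ by $-j$ in~\eqref{eq:one} then changes only the sign of $a$, so
\begin{equation}\label{eq:two}
  E(j)\geq|a|+|s|.
\end{equation}
Since $|1-2\lambda|\leq1$, these two bounds give, in cases (ii) and (iii) respectively,
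\begin{equation*}
  \cL(j)+2\lambda s=E(j)-a-(1-2\lambda)s\geq0,
  \qquad
  \cL(j)+2\lambda a=E(j)-s-(1-2\lambda)a\geq0.
\end{equation*}

Let $G=\Fs$ in case (ii) and $G=\Fa$ in case (iii). By~\eqref{eq:H}, $\cR^\lambda_G=\inf_j[\cL(j)+2\lambda\langle G,j\rangle]$. We have just shown that this is non-negative, and it is finite because $\cL(j^0)=0$. Therefore $\cH_{F-2\lambda G}=\cH(\cdot-2\lambda G)+\cR^\lambda_G$ is well defined, and~\eqref{eq:shift} with $\eta=2\lambda G$ gives
\begin{equation*}
  \cL_{F-2\lambda G}(j)=\cL(j)+2\lambda\langle G,j\rangle-\cR^\lambda_G.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
At the zero-cost flux, \eqref{eq:one} reads $s\geq|s|$ and~\eqref{eq:two} reads $s+a\geq|s|+|a|$. Thus $s\geq0$, and under~\eqref{eq:sym} also $a\geq0$. These are the second-law inequalities discussed in~\cite{PRS24,RS22}.
\end{remark}

The bound~\eqref{eq:two} allows the two forces to be tilted independently. The resulting statement can also be deduced from the convexity in~\cite[Prop.~2.18]{PRS24}.

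\begin{corollary}[Two parameters]\label{cor:two}
Let $\rho\in\Doms(\Fa)$ and $G=\alpha\Fs+\beta\Fa$ with $\alpha,\beta\in[0,1]$. Then for all $j\in T_\rho\cW$,
\begin{equation*}
  \cL(\rho,j)=\cL_{F-2G}(\rho,j)+\cR^1_G(\rho)-2\langle G(\rho),j\rangle
  \quad\text{and}\quad \cR^1_G(\rho)\geq0.
\end{equation*}
\end{corollary}
\begin{proof}
By~\eqref{eq:two}, $\cL(j)+2\langle G,j\rangle=E(j)-(1-2\alpha)s-(1-2\beta)a\geq0$. The last paragraph of the preceding proof now applies to this $G$ with $\lambda=1$.
\end{proof}

\begin{example}
In the notation of Example~\ref{ex:particles}, the Fisher information of Corollary~\ref{cor:two} is
\begin{equation*}
  \cR^1_{\alpha\Fs+\beta\Fa}(\rho)=\sum_{x\neq y}\big[u_xc_{xy}-u_x^{1-\alpha}u_y^{\alpha}\,c_{xy}^{1-\beta}c_{yx}^{\beta}\big].
\end{equation*}
The choices $(\alpha,\beta)=(\lambda,\lambda)$, $(\lambda,0)$ and $(0,\lambda)$ give the three Fisher informations of Theorem~\ref{th:main}.
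\end{example}

\section{Examples}\label{sec:examples}

In both examples $\cZ=\cW$ is Euclidean, $\phi$ is the identity and the cost does not depend on $\rho$.

\subsection{A cost of linear growth}

For $c>1$ and $j\in\RR^2$ let
\begin{equation*}
  \cL(j)=\ell(j_1)+\ell(j_2),\qquad \ell(x):=c\sqrt{1+x^2}-x-\sqrt{c^2-1}.
\end{equation*}
The function $\ell$ is smooth and convex. By the Cauchy--Schwarz inequality it is non-negative and vanishes only at $x=(c^2-1)^{-1/2}$. So $\cL$ is an L-function, with $F=(1,1)$ and $\cH(\zeta)=h(\zeta_1)+h(\zeta_2)$, where
\begin{equation*}
  h(z)=\begin{cases}\sqrt{c^2-1}-\sqrt{c^2-(z+1)^2},&|z+1|\leq c,\\ \infty,&\text{otherwise}.\end{cases}
\end{equation*}
In particular~\eqref{eq:sym} holds. Since $h(0)=h(-2)=0$, the function $\cV(\rho)=2\max\{-\rho_1,0\}$ is a quasipotential. For $\rho_1<0$ it gives $\Fs=(1,0)$ and $\Fa=(0,1)$.

As $t\to\infty$ we have $E(tj)/t\to c(|j_1|+|j_2|)=c(|s|+|a|)$. Since $c>1$ is arbitrary, neither coefficient on the right of~\eqref{eq:two} can be increased. Similarly, if $(\alpha,\beta)\notin[0,1]^2$, choose $1<c<\max\{|1-2\alpha|,|1-2\beta|\}$. Then $\cR^1_{\alpha\Fs+\beta\Fa}=-h(-2\alpha)-h(-2\beta)=-\infty$. Hence the square in Corollary~\ref{cor:two} cannot be enlarged.

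\subsection{A cost with an affine piece}

The last formula in the proof of Theorem~\ref{th:main} shows that each tilted cost in that theorem is convex and lower semicontinuous, with infimum zero. Lemma~2.15 of~\cite{PRS24} calls tilted costs L-functions, which would also require a unique zero. This property is not part of the theorem, and it can fail. On $\RR$ take
\begin{equation*}
  \cL(j)=\tfrac12\max\{|j|-1,0\}^2-j+\tfrac32.
\end{equation*}
This is an L-function with $j^0=2$ and $F=1$, and~\eqref{eq:sym} holds because $\cL(j)+j$ is even. Theorem~\ref{th:main}(i) with $\lambda=\frac12$ gives $\cL_0(j)=\frac12\max\{|j|-1,0\}^2$, which vanishes on all of $[-1,1]$.

\section{Conclusion and discussion}\label{sec:discussion}

The three decompositions of~\cite{PRS24} follow from the bound~\eqref{eq:one}, evaluated at $j$ and at $-j$, and from the translation rule~\eqref{eq:shift}. We close with two comments.

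\emph{Can either ingredient be weakened?} Both are consequences of the theorem. At $\lambda=0$ the theorem says that $\cL(\rho,\cdot)$ equals its convex bidual, which is equivalent to~\eqref{eq:shift}. At $\lambda=0$ and $\lambda=1$ the sign assertions in (ii) are exactly~\eqref{eq:one}, and those in (i)--(iii) together are the four inequalities $E(j)\geq\pm s\pm a$ that make up~\eqref{eq:two}.

\emph{Which hypotheses are used?} Convexity and lower semicontinuity of the cost enter only through~\eqref{eq:shift}. The proof uses neither the uniqueness of $j^0$ nor the fact that $F$ and $\Fs$ are derivatives. From~\eqref{eq:HJ} it uses only the inequality $\cH(\rho,-2\Fs(\rho))\leq0$, so the results also hold when $\cV$ is a subsolution.

\end{document}
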